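\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\s}{{\bf s}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{The Price of Anarchy of Temporal Network Creation Is $\Theta(\sqrt n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the temporal network creation game, every possible connection is available at one
point in time. Each of $n$ agents buys incident connections in order to reach all
other agents along paths that respect time. Since the game was introduced by Bil\`o et
al.\ in 2023, its Price of Anarchy has been known to lie between $\Omega(\log n)$ and
$O(\sqrt n)$.

We close this gap. Our first result is a family of Nash equilibria with
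$\Omega(n^{3/2})$ edges, where the best previous equilibria had $\Theta(n\log n)$
edges. Our second result gives the Price of Anarchy, up to an absolute constant, in all
parameters at once. If there are $t$ time steps and the agents must reach $k$
terminals, then it is $\Theta(\min\{t,\sqrt k\})$. In the original game, where $k=n$,
it is $\Theta(\sqrt n)$ in the worst case, and it is $(1-o(1))t$ when $t$ grows and
$t=o(\sqrt n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider a network formation game in which agents pay for connections and benefit
from the agents they can reach. In the basic game of this kind, due to Bala and
Goyal~\cite{BG00}, an edge on a cycle is useless to its buyer, so equilibrium networks
are forests. Cycles can be worth paying for once edges are not always usable. The
question is then how much the agents can over-build.

Chen, Jabbari, Kearns, Khanna and Morgenstern~\cite{CJKKM19} study this question for
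networks exposed to a random cascading attack. Their key idea is to look for a subgraph
that behaves in an all-or-nothing way. The buyer of an edge on a cycle of such a
subgraph prefers to drop it, and every dense network contains such a subgraph. They
conclude that equilibria have $O(n\log n)$ edges when the probability of spread is
constant.

We take up the same question when edges are limited by time. In the \emph{temporal
network creation game} of Bil\`o, Cohen, Friedrich, Gawendowicz, Klodt, Lenzner and
Skretas~\cite{B23}, each pair of agents has a time label, such as the time of a
scheduled meeting. A path can be used only if its labels do not decrease. They
construct equilibria with $\Theta(n\log n)$ edges and prove that no equilibrium has
more than $O(n^{3/2})$. This puts the Price of Anarchy between $\Omega(\log n)$ and
$O(\sqrt n)$, and they leave the gap open. Their later paper~\cite{B25} lets the agents
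care about only $k$ terminals, and leaves the corresponding gap between
$\Omega(\log k)$ and $O(\sqrt k)$.

\medskip
\noindent\textbf{Our Results and Techniques}
We first determine how dense an equilibrium can be. Let $t$ be the number of available
labels.

\begin{thm}[Informal Statement of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
\label{thm:intro1}
The largest number of edges in an equilibrium network with $n\ge2$ agents, $k$
terminals and $t$ labels is $\Theta(n\min\{t,\sqrt k\})$.
\end{thm}

The order of the upper bound is known~\cite{B23,B25}, and the lower bound is our main
contribution. Equilibria must pass an edge-dropping test similar to that
of~\cite{CJKKM19}. A connected set of edges with a common label is all-or-nothing, because a path
that enters it in time can continue to any of its vertices. So every label forms a
forest in equilibrium, and a dense equilibrium needs many large forests that do not
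make each other redundant.

We obtain these forests by placing agents on a square grid and covering the rows and
the columns by stars in alternating time steps. A row meets a column in one cell, so
the center of each star needs all of its edges to reach the centers of the next step.
The remaining difficulty is that every agent must also reach the earlier centers. We
add a sparse relay network that provides these routes, creates no route to the next
step, and has a willing buyer for each of its own edges.

The hosts in our construction also contain a cheap optimal network, which gives the
Price of Anarchy.

\begin{thm}[Informal Statement of Theorem~\ref{thm:poa} and
Proposition~\ref{pro:sharp}]
\label{thm:intro2}
The Price of Anarchy is $\Theta(\min\{t,\sqrt k\})$. For $k=n$, $t\to\infty$ and
$t=o(\sqrt n)$, it is $(1-o(1))t$.
\end{thm}

The two games therefore behave differently. Over-building is at most logarithmic under
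random attack, but it can be polynomial under time constraints.

\medskip
\noindent\textbf{Organization}
Section~\ref{sec:model} defines the game and reviews earlier work.
Section~\ref{sec:examples} gives a way to certify equilibria and the example behind our
construction. We bound the edge density in Section~\ref{sec:density} and the social
cost in Section~\ref{sec:cost}. Section~\ref{sec:future} lists open questions.

\section{Model}
\label{sec:model}

We follow~\cite{B23,B25}. There is a set $V$ of $n\ge2$ agents, of which $k\ge1$ are
\emph{terminals}. The \emph{host} is the complete graph on $V$, with one label
$\lambda(e)\in\{1,\dots,t\}$ on each edge $e$. The game of~\cite{B23} is the case
$k=n$.

A \emph{strategy} of agent $u$ is a set $s_u\subseteq V\setminus\{u\}$ of agents to
whom $u$ buys an edge. A profile $\s$ defines the undirected network $G(\s)$ of all
bought edges, with their host labels. We call the buyer of an edge its \emph{owner}.
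Every agent can use every edge of $G(\s)$ in both directions.

A path or walk is \emph{temporal} if its labels are non-decreasing. Paths do not repeat
vertices. Deleting closed subwalks turns a temporal walk into a temporal path with the
same ends. We say that $u$ \emph{reaches} $x$ if $G(\s)$ has a temporal path from $u$
to $x$. It does so \emph{by time $\tau$} if all labels on some such path are at most
$\tau$. Every agent reaches herself.

For fixed $K>\alpha>0$, the cost of agent $u$ is
\[
\alpha|s_u|+K\cdot\bigl|\{\text{terminals that $u$ does not reach}\}\bigr|.
\]
The \emph{social cost} is the sum of the costs of all agents. A profile is a \emph{Nash
equilibrium} if no agent can lower her cost by changing her strategy. It is a
\emph{greedy equilibrium} if no agent can do so by adding or dropping a single edge.
Every Nash equilibrium is a greedy equilibrium.

The \emph{Price of Anarchy} $\PoA(n,k,t)$ is the largest ratio, over all hosts and
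terminal sets, of the social cost of a Nash equilibrium to the minimum social cost. Our
lower bounds use Nash equilibria and our upper bounds hold for greedy equilibria, so
all results apply to both notions.

\subsection{Related Work}

The closest work is that of Bil\`o et al.~\cite{B23,B25}. They prove the
$\Omega(\log n)$ and $\Omega(\log k)$ lower bounds from hypercubes. They prove the
$O(\sqrt n)$ and $O(\sqrt k)$ upper bounds, with leading constant $\sqrt6$, by
excluding a small configuration of necessary edges. They also bound the Price of
Anarchy by the number of labels. We reprove these upper bounds to keep the paper
self-contained, and our count lowers the constant from $\sqrt6\approx2.45$ to $2.13$.
Two devices in our lower bound also come from their work. One is to give all unwanted
host edges the latest label. The other is to copy a network in order to add
non-terminals, which is a simple case of the product construction in~\cite{B25}.

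The paper~\cite{B25} also studies a variant in which agents may buy edges that are not
incident to them. Other recent variants let the agents choose the labels~\cite{GKMS26}
or charge them for temporal distances~\cite{BNSTY26}. We study the original rule, with
incident edges and given labels.

Without incentives, the problem is that of finding sparse temporally connected
subgraphs. Kempe, Kleinberg and Kumar~\cite{KKK02} give minimal temporally connected
graphs with $\Omega(n\log n)$ edges, and Axiotis and Fotakis~\cite{AF16} give ones with
$\Omega(n^2)$ edges. Minimality only means that each edge is needed by \emph{some}
agent. In equilibrium it must be needed by one of its two endpoints, which is a much
stronger condition.

Finally, the game combines the reachability benefit of~\cite{BG00} with the edge
purchases of Fabrikant et al.~\cite{FLMPS03}. Edge density has also been studied for
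reachability games with attacks, by Goyal et al.~\cite{GJKKM16} and by Chen et
al.~\cite{CJKKM19}.

\section{Examples of Equilibrium Networks}
\label{sec:examples}

The simplest equilibria are trees. Give every host edge label $1$, root a spanning tree
at a terminal, and let every other agent buy the edge to her parent. Then all agents
reach all terminals. An agent who buys nothing loses the root and pays $K>\alpha$, so
this is a Nash equilibrium.

To certify denser examples we use the following notion.

\begin{definition}
\label{def:essential}
An edge $e$ owned by $u$ is \emph{essential} if there is a terminal $x$ such that $u$
reaches $x$ and every temporal path from $u$ to $x$ contains $e$. We call $x$ a
\emph{witness} of $e$.
\end{definition}

A path from $u$ contains only one edge incident to $u$. Hence different edges of the
same owner never share a witness.

\begin{lemma}
\label{lem:essential}
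\begin{enumerate}
\item[(a)] In a greedy equilibrium, every agent reaches every terminal, and every edge
has one owner and is essential.
\item[(b)] Let $G$ be a simple graph on $V$ with labels in $\{1,\dots,t-1\}$, in which
each edge is owned by one of its endpoints. Suppose that every agent reaches every
terminal and every edge is essential. If all other pairs get label $t$, then $G$ is a
Nash equilibrium network of the resulting host.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An agent who misses a terminal saves at least $K-\alpha$ by buying an edge to it.
An agent saves $\alpha$ by dropping an edge that is bought twice or is not essential.

(b) Suppose that $u$ drops $d$ of her edges and buys $m$ edges outside $G$. Buying an
edge that is already present has no benefit. A new edge can only be the first edge of a
path from $u$. It has label $t$ and all edges not incident to $u$ have smaller labels,
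so it is also the last edge. Thus the new edges recover at most $m$ of the $d$ distinct
witnesses of the dropped edges. The cost of $u$ changes by at least
$\alpha(m-d)+K\max\{d-m,0\}\ge0$.
\end{proof}

Figure~\ref{fig:grid} shows the source of density in our construction. Take an
$a\times a$ grid of \emph{cells}. Each row has a \emph{center} that buys edges with
label $1$ to the cells of the row. Each column has a center that buys edges with label
$2$ to the cells of the column. A row center reaches a given column center only through
their common cell, so all $a^2$ edges with label $1$ are essential.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
 cell/.style={circle,draw,fill=white,inner sep=2.5pt},
 cen/.style={rectangle,draw,fill=black!25,inner sep=3.5pt}]
\foreach \i in {1,2,3} {
  \foreach \j in {1,2,3} { \node[cell] (y\i\j) at (\j,-\i) {}; }
  \node[cen] (r\i) at (-0.6,-\i) {};
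  \node[cen] (c\i) at (\i,-4.6) {};
}
\foreach \i in {1,2,3} {
  \foreach \j in {1,2,3} {
    \draw[->] (r\i) to[bend left=20] (y\i\j);
    \draw[->,dashed] (c\j) to[bend right=20] (y\i\j);
  }
}
\end{tikzpicture}
\caption{Two rounds of stars on a grid. Solid edges have label $1$ and dashed edges
have label $2$. Arrows point away from the owner.\label{fig:grid}}
\end{figure}

New row centers with label $3$ make the edges with label $2$ essential, and so on. Each
round adds $a^2$ edges but only $a$ agents, so $a$ rounds give $a^3$ edges on $2a^2$
agents. This network is not yet an equilibrium, because late centers do not reach early
ones. A common hub through which everyone reaches everyone would remove all witnesses.
We show in Section~\ref{sec:dense} how to add the missing routes and keep the
witnesses.

\section{Edge Density}
\label{sec:density}

We begin with the upper bound, which shows what a dense equilibrium has to avoid.

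\begin{thm}
\label{thm:upper}
Every greedy equilibrium network has at most
$\min\{\,t(n-1),\ (2.13\sqrt k+1)n\,\}$ edges.
\end{thm}

Both bounds come from finding an edge that its owner can drop. The first resembles the
all-or-nothing argument of~\cite[Lemma~3]{CJKKM19} and concerns a single label.

\begin{lemma}
\label{lem:forest}
In a greedy equilibrium, the edges with any given label form a forest.
\end{lemma}
\begin{proof}
Suppose that $e$ lies on a cycle whose edges all have the same label. In any temporal
path we can replace $e$ by the rest of the cycle. This gives a temporal walk with the
same ends that avoids $e$. So $e$ is not essential, contrary to
Lemma~\ref{lem:essential}(a).
\end{proof}

For the second bound, fix a witness for every edge. Order the edges of each owner by
label, breaking ties arbitrarily. If $u$ owns $e$, let $X_e$ be the set of witnesses of
the edges of $u$ that come after $e$. Two agents who buy edges to the same vertex can
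share almost none of these witnesses.

\begin{lemma}
\label{lem:linear}
In a greedy equilibrium, let $e=uz$ and $e'=u'z$ be owned by distinct agents $u$ and
$u'$. Then $|X_e\cap X_{e'}|\le1$.
\end{lemma}
\begin{proof}
Assume that $\lambda(e)\le\lambda(e')$ and that $x,y\in X_e\cap X_{e'}$ are distinct.
Let $f_x$ and $f_y$ be the edges of $u'$ with witnesses $x$ and $y$. Take temporal
paths $P_x$ and $P_y$ from $u'$ to $x$ and $y$. They begin with $f_x$ and $f_y$, whose
labels are at least $\lambda(e')$.

The edges $e,e'$ followed by $P_x$ form a temporal walk from $u$ to $x$. This walk
contains the edge of $u$ with witness $x$, which is neither $e$ nor $e'$. So $P_x$
visits $u$. For the same reason $P_y$ visits $u$.

By symmetry, assume that $P_x$ arrives at $u$ no later than $P_y$. Follow $P_x$ to $u$
and then follow $P_y$. This is a temporal walk from $u'$ to $y$ that avoids $f_y$, a
contradiction.
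\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:upper}.}
Lemma~\ref{lem:forest} gives the first bound. For the second, define
$\varphi(x)=x/k-1/x$ for $x\ge\sqrt k$ and $\varphi(x)=0$ otherwise. This function is
non-decreasing.

Fix a vertex $z$, and consider the edges $e$ that other agents buy to $z$ and that have
$|X_e|\ge\sqrt k$. Suppose there are $m\ge1$ of them, and let $\sigma$ be the sum of
their values $|X_e|$. We use the double count of Corr\'adi~\cite{C69}. If terminal $x$
lies in $m_x$ of these sets, then Lemma~\ref{lem:linear} and the Cauchy--Schwarz
inequality give
\[
\frac{\sigma^2}{k}\le\sum_x m_x^2\le\sigma+m^2 .
\]
Dividing by $\sigma$ and using $m^2/\sigma\le\sum_e1/|X_e|$, we get
$\sum_e\varphi(|X_e|)\le1$. Summing over $z$ shows that the sum of $\varphi(|X_e|)$
over all edges is at most $n$.

If an agent owns $d$ edges, their sets have sizes $0,1,\dots,d-1$. She therefore
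contributes at least $\Phi(d)=\int_0^{d-1}\varphi(x)\,dx$ to this sum. Since $\Phi$ is
convex, the average number $\bar d$ of owned edges satisfies $\Phi(\bar d)\le1$. But
\[
\Phi(2.13\sqrt k+1)=\frac{2.13^2-1}{2}-\ln 2.13>1,
\]
so $\bar d\le2.13\sqrt k+1$.
\qed

\subsection{Dense Equilibria}
\label{sec:dense}

We now show that both bounds in Theorem~\ref{thm:upper} have the right order.

\begin{thm}
\label{thm:lower}
Let $a\ge r\ge3$ be integers, and let $n\ge k\ge a^2+3ra$ and $t\ge r+5$. There is a
host with $n$ agents, $k$ terminals and labels in $\{1,\dots,t\}$ that has a Nash
equilibrium with at least $\lfloor n/k\rfloor\,ra^2$ edges. The edges with label $t$ in
this host contain a spanning tree.
\end{thm}

We first build a network $G_0$ on $k$ vertices, all of them terminals. It consists of
$r$ rounds of stars on a grid and a relay network. The relay is a chain of hubs that
can be followed from late rounds to early rounds. Each center outside the last round
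enters the chain through a private sender and is reached from it through a private
receiver. These private vertices prevent shortcuts between the chain and the grid.

Lemma~\ref{lem:reach} shows that everyone reaches everyone in $G_0$.
Lemmas~\ref{lem:outer} and~\ref{lem:inner} restrict the temporal paths, and
Lemma~\ref{lem:witness} uses them to show that all edges are essential. We then add the
non-terminals.

\medskip
\noindent\textbf{Vertices}
The network $G_0$ has the following vertices.
\begin{itemize}
\item \emph{Cells} $y_{ij}$ for $1\le i,j\le a$.
\item \emph{Centers} $C_\ell=\{c_{\ell,1},\dots,c_{\ell,a}\}$ for each \emph{round}
$1\le\ell\le r$. The \emph{line} of $c_{\ell,i}$ is row $i$ of the grid if $\ell$ is
odd, and column $i$ if $\ell$ is even.
\item A \emph{sender} $p_c$ and a \emph{receiver} $q_c$, both of \emph{level} $\ell$,
for each $c\in C_\ell$ with $\ell<r$.
\item \emph{Hubs} $g_1,\dots,g_r$, where $g_\ell$ has level $\ell$.
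\item \emph{Spare} vertices, as many as are needed to bring the total to $k$.
\end{itemize}
The first four groups have $a^2+(3r-2)a+r\le k$ vertices. Let $h$ be the sender of
$c_{1,1}$. Let $W$ consist of the spare vertices and of the hubs and senders of level
at least $2$.

\medskip
\noindent\textbf{Edges}
Put $b(\ell)=r+2-\ell$, so that $2=b(r)<b(r-1)<\dots<b(1)=r+1$.
Table~\ref{tab:edges} lists the edges. No pair occurs twice, and there are $ra^2$ edges
of type 1.

\begin{table}[ht]
\centering
\begin{tabular}{cllll}
\hline
Type & Owner & Other end & Range & Label\\
\hline
1 & $c$ & $y$ & $c\in C_\ell$, $\ell\le r$, $y$ on the line of $c$ & $\ell$\\
2 & $c$ & $p_c$ & $c\in C_\ell$, $\ell<r$ & $1$\\
3 & $p_c$ & $g_\ell$ & $c\in C_\ell$, $\ell<r$ & $b(\ell)$\\
4 & $g_\ell$ & $g_{\ell-1}$ & $2\le\ell\le r-1$ & $b(\ell)$\\
5 & $g_\ell$ & $q_c$ & $c\in C_\ell$, $\ell<r$ & $b(\ell)$\\
6 & $q_c$ & $c$ & $c\in C_\ell$, $\ell<r$ & $r+2$\\
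7 & $u$ & $g_r$ & $u$ a receiver or a spare vertex & $1$\\
8 & $g_\ell$ & $c_{r,\ell}$ & $1\le\ell\le r-2$ & $1$\\
9 & $u$ & $g_r$ & $u\in C_r\cup\{g_{r-1}\}$ & $2$\\
10 & $h$ & $w$ & $w\in W$ & $r+3$\\
\hline
\end{tabular}
\caption{The edges of $G_0$.\label{tab:edges}}
\end{table}

The edge $g_\ell g_{\ell-1}$ has label $b(\ell)$ for every $2\le\ell\le r$. Edges of
types 3, 4 and 5 have labels at least $3$. The edges with label $1$ form these
components:
\begin{itemize}
\item $\{c,p_c\}$ for each center $c\notin C_r$, together with the line of $c$ if
$c\in C_1$;
\item $\{g_\ell,c_{r,\ell}\}$ for each $\ell\le r-2$;
\item $g_r$ together with all receivers and spare vertices.
\end{itemize}
We call the hubs, receivers, spare vertices and members of $C_r$ \emph{outer}, and all
other vertices \emph{inner}. Let $Q$ be the set of cells and centers. Let $L_\ell$ be
the set of hubs, senders and receivers of level at most $\ell$.

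\begin{lemma}
\label{lem:reach}
Every vertex of $G_0$ reaches every vertex of $G_0$.
\end{lemma}
\begin{proof}
Suppose first that $u$ reaches $g_\ell$ by time $b(\ell)$. Following the hubs downward
and using edges of types 3 and 5, she reaches all of $L_\ell$ by time $r+1$. This set
contains $h$, so she reaches $W$ by edges of type 10. She reaches the centers of all
rounds up to $\min\{\ell,r-1\}$ by edges of type 6. It remains for her to reach the
cells, $C_r$, and the centers and receivers of the rounds after $\ell$.

An outer vertex reaches $g_r$ by time $2$, using edges of types 7, 8 and 9. So the
first paragraph applies with $\ell=r$. She also reaches $C_r$ by time $2$, and hence
every cell by time $r$.

An inner vertex reaches both $c$ and $p_c$ by time $1$, for some $c\in C_\ell$ with
$\ell<r$. For a cell, $c$ is the center of its row in round $1$. The vertex then
reaches $g_\ell$ by time $b(\ell)$, so the first paragraph applies. She also reaches
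the line of $c$ by time $\ell$. This line meets every line of round $\ell+1$, so she
reaches $C_{\ell+1}$ and all cells by time $\ell+1$. She therefore reaches all later
centers by time $r$, and their receivers by time $r+2$.
\end{proof}

The next lemma says that outer vertices can use only the last round of the grid.

\begin{lemma}
\label{lem:outer}
A temporal path that starts at an outer vertex contains no edge of type 2, and no edge
of type 1 with label less than $r$.
\end{lemma}
\begin{proof}
An edge between an outer and an inner vertex has type 3, 6 or 10, or has type 1 and
label $r$. All these labels are at least $3$. Edges of type 2 join inner vertices and
have label $1$, so the path contains none of them.

The path starts outside $Q\setminus C_r$. Without edges of type 2, it can enter this
set only by an edge with label $r$ or $r+2$. The edges of type 1 with label less than
$r$ have both ends in $Q\setminus C_r$, so they cannot be used.
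\end{proof}

The other centers can use only their own level of the relay and the levels below it.

\begin{lemma}
\label{lem:inner}
Let $c\in C_\ell$ with $\ell<r$. Let $P$ be a temporal path that starts at $c$ or $p_c$
and has all labels at most $r+1$. Then either $P$ lies in $Q\cup\{p_c\}$, or $P$ begins
with $c,p_c,g_\ell$ or with $p_c,g_\ell$ and then stays in $L_\ell$.
\end{lemma}
\begin{proof}
Suppose that $P$ leaves $Q\cup\{p_c\}$, and consider the first edge on which it does
so. It is the edge $p_cg_\ell$, an edge of type 2 at a center other than $c$, or an
edge of type 8 or 9 at a vertex of $C_r$.

The second option needs another center to be reached by time $1$. But the component of
$c$ in label $1$ contains no other center. The third option needs a vertex of $C_r$ to
be reached by time $2$. But inside $Q\cup\{p_c\}$ all edges at $C_r$ have label
$r\ge3$. So the edge is $p_cg_\ell$. Since $c$ is the only neighbor of $p_c$ in $Q$,
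the path begins as claimed.

All further labels of $P$ lie between $b(\ell)$ and $r+1$. An edge that leaves $L_\ell$
and has label at most $r+1$ either has label $1$ or is $g_\ell g_{\ell+1}$, with label
$b(\ell+1)<b(\ell)$. So $P$ stays in $L_\ell$.
\end{proof}

\begin{lemma}
\label{lem:witness}
Every edge of $G_0$ is essential.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reach}, it suffices to name a vertex that the owner cannot reach
without the edge.

\emph{Type 1 with $\ell<r$.} The witness of $cy$ is the center $c'\in C_{\ell+1}$ whose
line contains $y$. Let $P$ be a temporal path from $c$ to $c'$. The only possible edge
at $c'$ with label above $r+1$ is $q_{c'}c'$. If $P$ ended with this edge, it would
reach $q_{c'}$ by an edge of type 5 or 7, and so by time $r+1$. This contradicts
Lemma~\ref{lem:inner}, because $q_{c'}$ has level $\ell+1$. So all labels of $P$ are at
most $r+1$.

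By Lemma~\ref{lem:inner}, $P$ lies in $Q\cup\{p_c\}$. It avoids $p_c$, which has only
one neighbor in $Q$. Thus $P$ consists of edges of type 1, its first label is $\ell$,
and its last label is $\ell+1$. Each round consists of disjoint stars. Hence $P$ goes
from $c$ to a cell on the lines of both $c$ and $c'$, and this cell is $y$.

\emph{Type 1 with $\ell=r$.} The witness of $cy$ is $y$. All edges at $y$ have type 1,
and only $cy$ has label $r$. Since $c$ is outer, Lemma~\ref{lem:outer} excludes the
others.

\emph{Types 2 and 3.} The witness is $g_1$. All edges at $g_1$ have labels at most
$r+1$. By Lemma~\ref{lem:inner}, a temporal path from $c$ to $g_1$ begins with $cp_c$,
and one from $p_c$ to $g_1$ begins with $p_cg_\ell$.

\emph{Type 4.} The witness is again $g_1$. A temporal path from $g_\ell$ to $g_1$ has
labels at most $r+1$ and must enter $L_{\ell-1}$. It does so by $g_\ell g_{\ell-1}$ or
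by an edge with label $1$. The latter is impossible, because by time $1$ the hub
$g_\ell$ reaches no other vertex except possibly $c_{r,\ell}$.

\emph{Type 5.} The witness is $q_c$, whose other edges have types 6 and 7. The edge of
type 7 has label $1$, and $g_\ell$ does not reach $g_r$ by time $1$. A path that ends
with the edge of type 6 must first enter $c$ by an edge of type 2, or of type 1 with
label less than $r$. Lemma~\ref{lem:outer} excludes this.

\emph{Type 6.} The witness is $c$. Lemma~\ref{lem:outer} excludes all other edges at
$c$.

\emph{Types 7, 8 and 9.} The owner $u$ is outer, and the witness is any
$c'\in C_r\setminus\{u\}$. Let $P$ be a temporal path from $u$ to $c'$. If the last
edge of $P$ had type 1, then the preceding edge would have type 1 and label less than
$r$, contrary to Lemma~\ref{lem:outer}. So the last edge has type 8 or 9, and all
labels of $P$ are at most $2$.

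If $u\notin C_r$, the edge in question is the only edge at $u$ with label at most $2$.
If $u\in C_r$, there may be one other, of type 8. It leads to a hub that has no further
edge with label at most $2$. In both cases $P$ begins with the edge in question.

\emph{Type 10.} The witness of $hw$ is $w$. All other edges at $w$ have labels at most
$r+1$. By Lemma~\ref{lem:inner}, a temporal path from $h$ with such labels stays in
$Q\cup L_1$, which is disjoint from $W$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:lower}.}
Let the terminals be the vertices of $G_0$, and let $m=\lfloor n/k\rfloor$. Add
disjoint copies $G_1,\dots,G_{m-1}$ of $G_0$, with the same labels and owners. Write
$x^j$ for the copy of $x$ in $G_j$, where $x^0=x$. For each $j\ge1$, let $x^j$ buy a
\emph{link} to $x$ with label $r+4$. Let each of the remaining $n-mk$ agents buy a
single edge, with label $1$, to the hub $g_r$ of $G_0$. Call the resulting network $G$.
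It has at least $mra^2$ edges.

The remaining agents have degree one, so they lie on no path between other agents. They
reach every terminal through $g_r$, and their edges are essential.

Links have a larger label than all other edges, and they join only copies of the same
vertex. So a temporal path from a vertex of $G_j$ to a terminal $x$ first goes to $x^j$
inside $G_j$ and then, if $j\ge1$, takes the link to $x$. By Lemma~\ref{lem:reach},
every agent reaches every terminal. By Lemma~\ref{lem:witness}, every edge inside a
copy is essential. The link of $x^j$ is essential with witness $x$.

All labels in $G$ are at most $r+4\le t-1$. Give all other pairs label $t$. By
Lemma~\ref{lem:essential}(b), $G$ is a Nash equilibrium network.

Finally, the cells $y_{11}$ and $y_{22}$ of $G_0$ are not adjacent in $G$ and have no
common neighbor. So the host joins them by an edge with label $t$, and joins every
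other agent to one of them by such an edge. These edges contain a spanning tree.
\qed

\section{Social Cost}
\label{sec:cost}

We now turn the bounds on density into bounds on the Price of Anarchy.

\begin{thm}
\label{thm:poa}
For all $n\ge2$, $1\le k\le n$ and $t\ge1$,
\[
\tfrac1{40}\min\{t,\sqrt k\}\ \le\ \PoA(n,k,t)\ \le\ 7\min\{t,\sqrt k\}.
\]
\end{thm}

We first identify the optimum that the equilibria are compared with.

\begin{lemma}
\label{lem:opt}
Every profile has social cost at least $\alpha(n-1)$. If the host has a spanning tree
whose edges have a common label, then the minimum social cost is $\alpha(n-1)$.
\end{lemma}
\begin{proof}
A network with $j$ connected components has at least $n-j$ edges, and at least $j-1$ of
its agents miss any fixed terminal. Its social cost is thus at least
$\alpha(n-j)+K(j-1)\ge\alpha(n-1)$. In a spanning tree with a common label, every path
is temporal.
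\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:poa}.}
By Lemma~\ref{lem:essential}(a), the social cost of an equilibrium is $\alpha$ times
its number of edges. Theorem~\ref{thm:upper} and Lemma~\ref{lem:opt} give
$\PoA(n,k,t)\le t$ and
\[
\PoA(n,k,t)\le(2.13\sqrt k+1)\frac{n}{n-1}\le7\sqrt k .
\]

If $k<36$ or $t<8$, the lower bound follows from the tree equilibrium of
Section~\ref{sec:examples}, which shows that $\PoA(n,k,t)\ge1$. Otherwise, put
$a=\lfloor\sqrt k/2\rfloor$ and $r=\min\{a,t-5\}$. Then $a\ge r\ge3$ and
$a^2+3ra\le4a^2\le k$, so Theorem~\ref{thm:lower} applies. We also have
$a\ge\frac38\sqrt k$, $r\ge\frac38\min\{t,\sqrt k\}$ and
$\lfloor n/k\rfloor\ge n/(2k)$. By Lemma~\ref{lem:opt},
\[
\PoA(n,k,t)\ \ge\ \frac{\lfloor n/k\rfloor\,ra^2}{n-1}\ \ge\ \frac{ra^2}{2k}
\ \ge\ \frac{27}{1024}\min\{t,\sqrt k\}\ \ge\ \frac1{40}\min\{t,\sqrt k\}.
\]
This completes the proof.
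\qed

\medskip
When there are few labels, the cells make up almost all of $G_0$, and each round is
almost a spanning forest. The bound from Lemma~\ref{lem:forest} is then asymptotically
exact.

\begin{pro}
\label{pro:sharp}
If $8\le t\le\sqrt n/3$, then
\[
(t-5)\Bigl(1-\frac{3t}{\sqrt n}\Bigr)\ \le\ \PoA(n,n,t)\ \le\ t .
\]
\end{pro}
\begin{proof}
The upper bound was shown above. For the lower bound, put $r=t-5$ and
$a=\lfloor\sqrt n-3r/2\rfloor$. Then $a\ge r\ge3$ and $a^2+3ra\le(a+3r/2)^2\le n$.
Moreover,
\[
a^2\ge(\sqrt n-3r/2-1)^2\ge n-(3r+2)\sqrt n\ge n-3t\sqrt n .
\]
Apply Theorem~\ref{thm:lower} with $k=n$, and then Lemma~\ref{lem:opt}.
\end{proof}

\section{Conclusions}
\label{sec:future}

Selfish agents who need time-respecting paths can build $\Theta(n^{3/2})$ edges where
$n-1$ would serve all of them. More generally, the Price of Anarchy of temporal network
creation is $\Theta(\min\{t,\sqrt k\})$. Each additional label allows about one more
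spanning forest in equilibrium, until the number of labels is of order $\sqrt k$.

We have not determined the leading constant for large $t$. With $k=n$,
$a\approx\sqrt{n/3}$ and $r\approx2a/3$, Theorem~\ref{thm:lower} gives equilibria with
more than $0.128\,n^{3/2}$ edges for large $n$. Theorem~\ref{thm:upper} allows up to
$2.13\,n^{3/2}+n$. Our equilibria are also built by hand, and it would be interesting
to know whether natural improving dynamics can lead to them. Finally, our results
concern the worst equilibrium, and they do not decide whether every host has one.

\end{document}
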